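\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sure}{\mathrm{SURE}}
\newcommand{\mse}{\mathrm{MSE}}
\newcommand{\svt}{\mathrm{SVT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Risk Estimates for Singular Value Thresholding\\ and Spectral Estimators without Gaussian Noise}
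\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es, Sing-Long and Trzasko gave a closed-form estimate of the risk of a spectral estimator of an $m\times n$ matrix, $m\ge n$, which is unbiased under Gaussian noise. We determine how the same formula behaves under any i.i.d.\ noise of finite variance. For every signal and every Lipschitz spectral estimator, its bias is at most a constant times $n\E[\xi^2\min(\xi^2,m)]$, where $\xi$ is the standardized noise. This order is attained for every non-Gaussian law and all $m\ge n$. Thus the bias is always $o(mn)$, and it is $O(n)$ exactly when the fourth moment is finite. In that case the formula also tracks the loss at the Gaussian rate. The noise may be discrete or skewed, and the data real or complex. The proof rests on a stability property of the partial derivatives of matrix-valued functions.
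\end{abstract}

\section{Introduction}

Consider estimating an $m\times n$ matrix $X$, with $m\ge n$, from
\begin{equation}\label{model}
Y=X+W .
\end{equation}
The data are real ($\beta=1$) or complex ($\beta=2$). The $\beta mn$ real coordinates of $W$ are independent copies of $\tau\xi$, where $\E\xi=0$, $\E\xi^2=1$ and $\tau$ is known. A common strategy is to shrink the singular values of $Y$, and to choose the amount of shrinkage by Stein's unbiased risk estimate (SURE) \cite{Stein} in the closed form found by Cand\`es, Sing-Long and Trzasko \cite{CST}. That formula is justified by Gaussian integration by parts. As \cite{CST} observes, it is also used successfully on data whose noise need not be Gaussian. This paper removes the Gaussian hypothesis and finds the exact price of doing so.

\subsection{Spectral estimators and their SURE formula}

We call $F$ \emph{spectral} if, for every singular value decomposition $Y=\sum_k\sigma_ku_kv_k^*$ with $\sigma_1\ge\dots\ge\sigma_n$,
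\[
F(Y)=\sum_{k=1}^n f_k(\sigma_1,\dots,\sigma_n)\,u_kv_k^*
\]
with real coefficients $f_k$. We assume that $F$ is $L$-Lipschitz in the Frobenius norm. This covers $f_k=f(\sigma_k)$ for every $L$-Lipschitz $f$ with $f(0)=0$, and in particular singular value thresholding $\svt_\lambda$, where $f(\sigma)=(\sigma-\lambda)_+$. It also allows the shrinkage to depend on the whole spectrum. The risk is $\mse=\E\|F(Y)-X\|_F^2$. With $\partial_kf_k$ in place of $f_k'$, the formula of \cite{CST} is
\begin{align}
\sure&=-\beta mn\tau^2+\|F(Y)-Y\|_F^2+2\tau^2\dv F(Y),\label{sure}\\
\dv F&=\sum_k\Big[\partial_kf_k+\big(\beta(m-n+1)-1\big)\frac{f_k}{\sigma_k}\Big]
+\beta\sum_{k<l}\Big[\frac{f_k-f_l}{\sigma_k-\sigma_l}+\frac{f_k+f_l}{\sigma_k+\sigma_l}\Big].\label{div}
\end{align}
Under discrete noise, a derivative or quotient in \eqref{div} can be undefined with positive probability. It may then be given any measurable value in $[-L,L]$.

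\subsection{The bias of SURE}

The answer is governed by the truncated fourth moment
\[
\Lambda=\Lambda_m=\E\big[\xi^2\min(\xi^2,m)\big]\in[3/4,m].
\]

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\E|\xi|$, such that for all $m\ge n$, every $X$ and every $L$-Lipschitz spectral estimator,
\begin{equation}\label{bias}
|\E\sure-\mse|\le CL\tau^2\,n\Lambda_m .
\end{equation}
Moreover,
\begin{equation}\label{accuracy}
\E\big|\sure-\|F(Y)-X\|_F^2\big|\le C(1+L)\tau^2\big(n\Lambda_m+\sqrt{mn\Lambda_m}\,\big)+C\tau\sqrt{\mse}.
\end{equation}
\end{theorem}

The bound \eqref{bias} is sharp for each noise law separately, the Gaussian excepted. In the next statement, undefined terms of \eqref{div} are filled in by continuity.

\begin{theorem}\label{lower}
Suppose that $\xi$ is not Gaussian. There is $c>0$, depending on its law, such that for all $m\ge n$ some $X$ and some $1$-Lipschitz spectral estimator satisfy
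\[
|\E\sure-\mse|\ge c\,\tau^2\,n\Lambda_m .
\]
If $\E\xi^4=\infty$, or if $\E\xi^3=0$ and $\E\xi^4\ne3$, then for all large $m$ and all $n\le m$ one can take $X=0$ and $F=\svt_\lambda$ for some $\lambda$.
\end{theorem}

Take $L=\tau=1$, so that the trivial bound on the bias is $O(mn)$. Finite variance alone gives $o(mn)$ as $m\to\infty$, uniformly in $n$, $X$ and $F$. A finite moment of order $p\in(2,4]$ gives $O(nm^{2-p/2})$. With four moments, the bias is a constant per singular value, however large $m$ is, and the right side of \eqref{accuracy} is $O(\sqrt{mn+\mse})$. The latter is the rate that \cite{BZ} gives for Gaussian noise.

\subsection{Connections to other works}

Within the Gaussian model, Hansen \cite{Hansen} and Mazumder and Weng \cite{MW} justified \eqref{sure} for further estimators, including reduced-rank ones. Bigot, Deledalle and F\'eral \cite{BDF} treat exponential families, with formulas that depend on the family.

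The closest work is that of Fathi, Goldstein, Reinert and Saumard \cite{FGRS}. They also keep the Gaussian formula, and bound its bias through Stein kernels and the zero-bias transform; see \cite{Li} for earlier results on linear estimators. A general bound that uses only the Lipschitz constant cannot improve on $O(mn)$ here, because entrywise rules can have bias of that order. The gain in Theorem~\ref{main} comes from the spectral structure. Asymptotic universality for message passing with spectral denoisers is proved in \cite{LWF}. Local laws for Wigner matrices with general deformations \cite{CEH} operate above the eigenvalue spacing, whereas $\dv F$ involves all scales when $F$ is merely Lipschitz. We are not aware of an earlier bound of the form \eqref{bias}, even for $\svt_\lambda$.

Several of our tools are borrowed. Expanding a resolvent in one entry goes back at least to \cite{KKP}. Combining the Schur complement with a small-ball bound is an idea from \cite{ESY}. Multiscale decompositions of rough test functions were used for Wigner matrices in \cite{SW}, and we stop ours in the manner of Calder\'on and Zygmund. Lemma~\ref{packing} is close to the geometric description of half-plane capacity in \cite{LLN}.

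\subsection{Content}

Section~\ref{sec:sure} deduces both theorems from a stability result: on average, the partial derivative of a spectral function in one coordinate barely depends on that coordinate. The next three sections prove this result. Section~\ref{sec:spread} contains the probabilistic estimates, Section~\ref{sec:local} a deterministic estimate at one scale, and Section~\ref{sec:sum} the sum over scales. Section~\ref{sec:disc} discusses what remains open.

\section{SURE under General Noise}\label{sec:sure}

From now on $\tau=1$ and $\ip AB=\re\tr A^*B$. The positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\delta=\E|\xi|$.

\subsection{Stability of the partial derivatives}

Let $H=\left[\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right]$ be the dilation of $Y$. Its indices are the $m$ row indices $i$ and the $n$ column indices $j$. A real coordinate of $Y$ is a triple $\alpha=(i,j,\theta)$, where $\theta=1$ for real data and $\theta\in\{1,\imath\}$ for complex data. Let $E_\alpha$ be the matrix whose only nonzero entry is $\theta$ at $(i,j)$, and let $B_\alpha$ be its dilation. If $H+tB_\alpha$ has eigenvalues $\lambda_k$, orthonormal eigenvectors $w_k$ and eigenprojections $P_\lambda$, put
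\[
J_\alpha(f,t)=\sum_{k,l}f[\lambda_k,\lambda_l]\,|w_k^*B_\alpha w_l|^2,\qquad
\Theta_\alpha(t)=\sum_\lambda\|P_\lambda e_i\|^2\|P_\lambda e_j\|^2 .
\]
Here $f[\cdot,\cdot]$ is the divided difference, and $f[\lambda,\lambda]$ is the right derivative.

Let $\cF$ consist of the smooth, compactly supported $f:\R\to\R$ that vanish on $(-\infty,0]$ and satisfy $|f'|\le1$. For $F_f(Y)=\sum_kf(\sigma_k)u_kv_k^*$ we have
$\ip{E_\alpha}{F_f(Y+tE_\alpha)}=\tr B_\alpha f(H+tB_\alpha)$.
By the Daleckii--Krein formula, the derivative of this function of $t$ is $J_\alpha(f,t)$.

\begin{theorem}\label{stab}
For every $X$ and $T\ge1$,
\[
\E\sup_{f\in\cF}\sum_\alpha\sup_{|t|\le T}\Big(|J_\alpha(f,t)-J_\alpha(f,0)|+\Theta_\alpha(t)\Big)\lesssim n(T^2+\Lambda).
\]
\end{theorem}

The proof is deferred. Since the supremum over $f$ is inside the expectation, the result extends to all Lipschitz spectral maps.

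\begin{lemma}\label{general}
Let $F$ be spectral and $L$-Lipschitz. There are random variables $J_\alpha$ such that, with
\[
\omega_\alpha(T)=\sup_{0<|t|\le T}\big|t^{-1}\ip{E_\alpha}{F(Y+tE_\alpha)-F(Y)}-J_\alpha\big|,
\]
we have $\E|\dv F-\sum_\alpha J_\alpha|\lesssim Ln\Lambda$ and $\sum_\alpha\E\omega_\alpha(T)\lesssim Ln\min(T^2+\Lambda,m)$ for all $T\ge1$.
\end{lemma}

\begin{proof}
Changing the sign of $u_k$ shows that $|f_k|\le L\sigma_k$. Exchanging two pairs of singular vectors shows that $|f_k-f_l|\le L|\sigma_k-\sigma_l|$. Joining these values by smooth steps gives $f\in2L\cF$, depending on $Y$, with $f(\sigma_k)=f_k$ and $f'(\sigma_k)=0$. Set $J_\alpha=J_\alpha(f,0)$.

By \cite[Theorems 4.3 and 4.5]{CST}, the divergence of $F_f$ is given by \eqref{div} at full-rank matrices with distinct singular values.\footnote{The arXiv version of Theorem 4.3 prints $f_i'(\sigma_i)/\sigma_i$ for the term $f_i(\sigma_i)/\sigma_i$ derived in its proof.} By continuity, $\sum_\alpha J_\alpha$ equals \eqref{div} with all derivatives and undefined quotients replaced by zero. If $k_s$ is the multiplicity of the singular value $s$, it follows that
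\[
\Big|\dv F-\sum_\alpha J_\alpha\Big|\lesssim L\Big(\sum_{s>0}k_s^2+k_0(m-n+k_0)\Big)\lesssim L\sum_\alpha\Theta_\alpha(0).
\]
Theorem~\ref{stab} gives the first claim.

The coefficient vector of $F-F_f$ is $3L$-Lipschitz and vanishes at $\sigma(Y)$. By Cauchy--Schwarz,
\[
|\ip{E_\alpha}{(F-F_f)(Y+tE_\alpha)}|\lesssim L\,\|\sigma(Y+tE_\alpha)-\sigma(Y)\|\,\Theta_\alpha(t)^{1/2}.
\]
By first-order perturbation theory, the vector of eigenvalues of $H+tB_\alpha$ moves with squared speed $\sum_\lambda\|P_\lambda B_\alpha P_\lambda\|_F^2\le4\Theta_\alpha(t)$. Hence
\[
\omega_\alpha(T)\le\sup_{|t|\le T}|J_\alpha(f,t)-J_\alpha(f,0)|+CL\sup_{|t|\le T}\Theta_\alpha(t).
\]
The second claim follows from Theorem~\ref{stab} and the trivial bound $\omega_\alpha\lesssim L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix all coordinates of $W$ except $W_\alpha$, and let $\varphi_\alpha(s)$ be the value of $\ip{E_\alpha}{F(Y)-X}$ when $W_\alpha=s$. With $\xi$ independent of $W$, put $A_\alpha=\E_\xi\varphi_\alpha(\xi)$ and $\Gamma_\alpha=\E_\xi\xi\varphi_\alpha(\xi)$, so that $|\Gamma_\alpha|\le L$. Let $\varepsilon_\alpha$ be the distance from $\varphi_\alpha$ to $s\mapsto A_\alpha+\Gamma_\alpha s$ in the seminorm
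\[
\|\varphi\|_*=\E_\xi\big[(1+|\xi|)|\varphi(\xi)|+|\varphi(\xi+1)|\big].
\]
The coefficients of any affine function $\ell$ differ from $A_\alpha,\Gamma_\alpha$ by at most $\|\varphi_\alpha-\ell\|_*$. Thus $\varepsilon_\alpha\lesssim\|\varphi_\alpha-\ell\|_*$. Choosing $\ell(s)=\varphi_\alpha(W_\alpha)+(s-W_\alpha)J_\alpha$ gives
\[
\varepsilon_\alpha\lesssim\E_\xi\big[(|\xi|+3)^2\omega_\alpha(|\xi|+3)\big]\qquad\text{when }|W_\alpha|\le2 .
\]
This event has probability at least $3/4$ and is independent of $\varepsilon_\alpha$. Lemma~\ref{general} therefore gives $\sum_\alpha\E\varepsilon_\alpha\lesssim Ln\Lambda$. Since
$|J_\alpha-\Gamma_\alpha|\le\omega_\alpha(1)+|\varphi_\alpha(W_\alpha+1)-\varphi_\alpha(W_\alpha)-\Gamma_\alpha|$, we obtain
\begin{equation}\label{linear}
\E\Big|\dv F-\sum_\alpha\Gamma_\alpha\Big|+\E\Big|\ip W{F-X}-\sum_\alpha(A_\alpha W_\alpha+\Gamma_\alpha W_\alpha^2)\Big|\lesssim Ln\Lambda .
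\end{equation}
Now $\sure-\|F-X\|_F^2=\|W\|_F^2-\beta mn-2\ip W{F-X}+2\dv F$. By \eqref{linear}, this is within $O(Ln\Lambda)$ in $L^1$ of
\begin{equation}\label{centered}
-2\sum_\alpha A_\alpha W_\alpha+\sum_\alpha(1-2\Gamma_\alpha)(W_\alpha^2-1).
\end{equation}
The variable \eqref{centered} has mean zero, which proves \eqref{bias}.

For \eqref{accuracy}, suppose that $\E h(\xi)=0$ and that $U_\alpha$ does not depend on $W_\alpha$. In each cross term, condition on the other coordinates and apply Cauchy--Schwarz. This gives
\[
\E\Big(\sum_\alpha h(W_\alpha)U_\alpha\Big)^2\le\E h(\xi)^2\Big(\sum_\alpha\E U_\alpha^2+\sum_{\alpha\ne\alpha'}\E\Var_{\alpha'}U_\alpha\Big),
\]
where $\Var_{\alpha'}$ is the variance in $W_{\alpha'}$. For $U_\alpha=A_\alpha$ or $\Gamma_\alpha$, the double sum is at most $\sum_{\alpha,\alpha'}\E\Var_{\alpha'}\varphi_\alpha(W_\alpha)\le\beta mnL^2$. Also $\sum_\alpha\E A_\alpha^2\le\mse$. Use $h(s)=s$ for the first sum in \eqref{centered}, and the centered version of $s^2\mathbf 1\{s^2\le m\}$ for the second. What is left has $L^1$ norm $O((1+L)n\Lambda)$, because $\E[\xi^2;\xi^2>m]\le\Lambda/m$. \qed

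\subsection{Proof of Theorem~\ref{lower}}

In this proof, constants may depend on the law of $\xi$. The bias equals $-2\E[\ip WF-\dv F]$.

By Stein's characterization of the normal law, some smooth, compactly supported $\psi$ with $|\psi'|\le1$ has $\E[\xi\psi(\xi)-\psi'(\xi)]\ne0$. Let $X$ be diagonal with entries $nR,\dots,2R,R$, and take $F=F_f$ with $f(\sigma)=\sum_{k=1}^n\psi(\sigma-kR)$. As $R\to\infty$ with $W$ fixed, $\sigma_k-X_{kk}\to\re W_{kk}$ and $u_kv_k^*\to e_ke_k^*$, while the quotients in \eqref{div} tend to zero. By dominated convergence, the bias tends to $-2n\E[\xi\psi(\xi)-\psi'(\xi)]$. This proves the first assertion whenever $\Lambda_m$ stays bounded. It remains to prove the second assertion, which covers the other case.

Let $X=0$ and $f(\sigma)=m\sigma/(m+\sigma^2)$. We have $f(\sigma)=\sigma+\int_0^\infty f''(\lambda)(\sigma-\lambda)_+\dd\lambda$ and $\int_0^\infty|f''|=5/4$. The bias is linear in $f$ and vanishes for the identity, so it suffices to treat $F_f=\frac m2\nabla\log\det(Y^*Y+m)$.

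Let $Y^\circ$ be $Y$ with coordinate $\alpha$ set to zero, and let $R=(Y^{\circ*}Y^\circ+m)^{-1}$. Passing from $Y^\circ$ to $Y^\circ+tE_\alpha$ multiplies the determinant by $1+2ut+st^2=|1+tw|^2$, where
\[
u=\re w=\ip{E_\alpha}{Y^\circ R},\qquad
s=|w|^2=|(Y^\circ R)_{ij}|^2+mR_{jj}\big[(Y^\circ Y^{\circ*}+m)^{-1}\big]_{ii}\le\frac2m .
\]
Thus $\ip{E_\alpha}{F_f(Y^\circ+tE_\alpha)}=mh(t)$ with $h(t)=\re\frac w{1+tw}$. The bound on $s$ holds at every base point, so $|w/(1+tw)|^2\le2/m$ and $h^{(k)}=O(m^{-(k+1)/2})$ for $k\le4$. Permutation symmetry, the bound $\|F_f\|_F^2\le mn/4$ and the Lipschitz property give $\E u^2=O(m^{-2})$. Also,
\[
s\ge m\,(m+\|Y^\circ e_j\|^2)^{-1}(m+\|Y^{\circ*}e_i\|^2)^{-1},
\]
so $1/(ms)$ is bounded in probability, uniformly in $m\ge n$. We show that the numbers $S_\alpha=\E[\xi h(\xi)-h'(\xi)]$ have a common sign and that $|S_\alpha|\ge c\Lambda/m^2$ for large $m$. Summing $mS_\alpha$ then completes the proof.

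If $\E\xi^4<\infty$ and $\E\xi^3=0$, Taylor's formula and dominated convergence give
\[
S_\alpha=\tfrac16(\E\xi^4-3)\E h'''(0)+o(m^{-2})=-(\E\xi^4-3)\E s^2+o(m^{-2}),
\]
as required. Now suppose $\E\xi^4=\infty$, so that $\Lambda\to\infty$. We have $\E_\xi h'(\xi)=h'(0)+O(m^{-2})$ and
\[
\frac{h(t)-h(0)}t-h'(0)=\frac{-(s-2u^2)st^2+(4u^2-3s)ut}{1+2ut+st^2}.
\]
When $u^2\le s/4$, this is at most $-cs^2t^2/(1+st^2)+Cu^2$. The complementary event has probability $o(1)$. On it, the expression is $O(u^2)$ for $|t|\le\sqrt m/2$ and $O(1/m)$ for all $t$. Multiplying by $t^2$ and averaging over $t=\xi$ gives $m^2S_\alpha\le-c\Lambda+o(\Lambda)+C$. \qed

\section{Spreading of the Singular Vectors}\label{sec:spread}

We begin the proof of Theorem~\ref{stab}. The sum in that theorem is always $O(mn)$, so we may assume that $T^2+\Lambda\le cm$ for a small constant $c$.

\subsection{Notation}

For an index $v$ of $H$, let $\mu_v$ be the spectral measure of $|H|$ at $e_v$. The spectral measure of $H$ at $e_v$ is its symmetrization. Put $\rho=\sum_k\delta_{\sigma_k}$. Let $\rho^v$ be the sum of the $\mu_l$ over indices $l$ of the kind opposite to $v$:
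\[
\rho^i=\sum_j\mu_j=\rho,\qquad \rho^j=\sum_i\mu_i=\rho+(m-n)\delta_0 .
\]
Call the problem \emph{tall} if $m\ge C_0n$, for a large constant $C_0$. Let $\mu_v^+$ be $\mu_v$ without its atom at zero in the tall case, and $\mu_v$ otherwise. In both cases $\sum_v\mu_v^+(\R)\lesssim n$.

For an interval $I$ with center $x$ and half-length $\eta=\eta_I$, put $z_I=x+\imath\eta$, and let $aI$ be its concentric dilation by the factor $a$. For a measure $\nu$, write $\cN\nu(z)=\int|s-z|^{-2}\nu(\dd s)$. We compare nearby points by means of
\begin{equation}\label{harnack}
|s-z|^{-1}\le\big(1+|z-z'|/|\im z|\big)\,|s-z'|^{-1},\qquad s\in\R .
\end{equation}

Let $G(z)=(H-z)^{-1}$ and $r_v(z)=\|G(z)e_v\|^2$. Let $H^{(v)}$ be $H$ with index $v$ deleted, let $y_v$ be the deleted column without its $v$th entry, and put $D_v(z)=1+\|(H^{(v)}-z)^{-1}y_v\|^2$. For $z=x+\imath\eta$ with $x\ge0$ and $\eta>0$, the Schur complement formula and the spectral theorem give
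\begin{equation}\label{ward}
r_v=\frac{\im G_{vv}}\eta=|G_{vv}|^2D_v,\qquad r_v\le\frac1{\eta^2D_v},\qquad r_v\le\cN\mu_v\le2r_v .
\end{equation}

\subsection{A weighted small-ball bound}

We use \cite[Corollary 2.4]{RV}: for a real matrix $M$, a vector $b$ and a vector $\epsilon$ of independent random signs,
\begin{equation}\label{rv}
\Prob\big(\|M\epsilon-b\|<\tfrac12\|M\|_F\big)\le2\exp\big(-c\|M\|_F^2/\|M\|^2\big).
\end{equation}

\begin{lemma}\label{ball}
Let $y=y_0+w$, where the real coordinates of $w$ are independent copies of a centered variable $\zeta$ with $\E\zeta^2\le2$, $\E|\zeta|\ge\delta/2$ and $\E\zeta^4\lesssim\Lambda$. For a normal complex matrix $A$, put $V=\|Ay_0\|^2+\|A\|_F^2$ and $Z=y^*Ay-\E y^*Ay$.
\begin{enumerate}
\item[(a)] With probability at least $c$, both $\|Ay\|^2\gtrsim V$ and $|Z|^2\lesssim\Lambda V$.
\item[(b)] There is a constant $c_0>0$ such that, if $0\preceq P\preceq I$ and $\tr P\ge K\ge1$, the event $\cE=\{y^*Py\le c_0K\}$ satisfies
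\[
\Prob(\cE)\lesssim e^{-cK},\qquad \E[\|Ay\|^2;\cE]\lesssim e^{-cK}V,\qquad \E[|Z|^2;\cE]\lesssim e^{-cK}\Lambda V .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Jensen's inequality gives $\E\|Ay\|\ge\|Ay_0\|$. Symmetrization and the Khintchine--Kahane inequality give $\E\|Ay\|\gtrsim\|A\|_F$. Since $\E\|Ay\|^2\lesssim V$ and $\E|Z|^2\lesssim\Lambda V$, the Paley--Zygmund and Chebyshev inequalities prove the claim.

(b) Work in real coordinates, and scale $P$ down so that its diagonal entries $\kappa_l\in[0,1]$ sum to $K$. This enlarges $\cE$. Take independent copies $w',w''$ of $w$ and independent signs $\epsilon_l$, and represent $w_l=(w_l'+w_l'')/2+\epsilon_l\Delta_l$ with $\Delta_l=(w_l'-w_l'')/2$. Choose a constant $R$ such that $\E[\Delta_l^2;|\Delta_l|\le R]\gtrsim1$, and put $\Sigma=\sum_l\kappa_l\Delta_l^2\mathbf 1\{|\Delta_l|\le R\}$. Applying \eqref{rv} to the signs with $|\Delta_l|\le R$ gives
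\[
\Prob_\epsilon(\cE)\le2e^{-2c'(\Sigma-4c_0K)},
\]
where $c'>0$ does not depend on $c_0$. A polynomial $q(y)$ of degree at most two has comparable $L^2$ and $L^4$ norms in the signs, by Bonami's inequality. So Cauchy--Schwarz yields
\[
\E[|q|^2;\cE]\lesssim e^{4c'c_0K}\E\big[|q|^2e^{-c'\Sigma}\big]\le e^{-cK}\,\widetilde\E|q|^2 .
\]
Here $\widetilde\E$ refers to the law tilted by $e^{-c'\Sigma}$; we used $\E e^{-c'\Sigma}\le e^{-c''K}$ and took $c_0$ small.

The tilted law is a product, and its $l$th factor has density $1+O(\kappa_l)$. Hence the mean and variance of $w_l$ change by $O(\kappa_l)$, and its fourth moment remains $O(\Lambda)$. It follows that $\widetilde\E\|Ay\|^2\lesssim KV$ and $\widetilde\E|Z|^2\lesssim K^2\Lambda V$. Now take $q$ to be $1$, the coordinates of $Ay$, and $Z$.
\end{proof}

\subsection{Exceptional intervals}

We would like $D_v\gtrsim\cN\rho^v$ everywhere. This can fail, and the places where it fails are correlated with $\mu_v$. The next lemma bounds their total weight.

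\begin{lemma}\label{spread}
There are random finite families $\cI_v$ of intervals with the following properties.
\begin{enumerate}
\item[(a)] If $I$ has nonnegative center and lies in no member of $\cI_v$, then
\[
\eta_I^2\,(D_v(z_I)-1)\gtrsim\eta_I^2\,\cN\rho^v(z_I)-3 .
\]
\item[(b)] The variable $\Xi=\sum_v\sum_{I\in\cI_v}\mu_v^+(I)\rho^v(I)$ satisfies $\E\Xi\lesssim n\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a row index put $y=Y^*e_v$ and $S=Y^*Y$. For a column index put $y=Ye_v$ and $S=YY^*$. If a noise coordinate of $y$ exceeds $\sqrt m$ in modulus, set $\cI_v=\{\R\}$. This has probability at most $\beta\Lambda\dim(y)/m^2\le1/2$, and such indices contribute $O((mn^2+nm^2)\Lambda/m^2)=O(n\Lambda)$ to $\E\Xi$. Conditionally on the complementary event, $y$ satisfies the hypotheses of Lemma~\ref{ball}. Write $\E_y$ for the expectation under this conditional law, with the rest of $Y$ fixed. For nonnegative variables it is at most twice the unconditioned expectation in $y$.

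\emph{Construction.} The matrix $S_0=S-yy^*$ is independent of $y$. Let $s_1\le s_2\le\cdots$ and $s_1'\le s_2'\le\cdots$ be the eigenvalues of $S_0^{1/2}$ and $S^{1/2}$. Then $s_p\le s_p'\le s_{p+1}$ and $\rho^v=\sum_p\delta_{s_p'}$. For $z=x+\imath\eta$, put $P_z=\eta^2|S_0^{1/2}-z|^{-2}$. We have
\begin{equation}\label{minor}
\eta^2(D_v(z)-1)\ge\tfrac12\,y^*P_zy,\qquad|\tr P_z-\eta^2\cN\rho^v(z)|\le1,
\end{equation}
the second bound by interlacing. The matrix $P_{p,\eta}=P_{s_p+\imath\eta}$ increases with $\eta$ and extends continuously to $\eta\in[0,\infty]$. For $p<\dim(y)$, let $\eta_p$ be the largest $\eta\in[s_{p+1}-s_p,\infty]$ such that
\[
y^*P_{p,\eta}y\le\tfrac12c_0\tr P_{p,\eta}.
\]
If there is one, put $I_p=[s_p-\eta_p,s_p+\eta_p]$ in $\cI_v$.

\emph{Proof of (a).} We may assume $\dim(y)\ge2$. Let $z=z_I$, and let $s_p,s_{p+1}$ be the two eigenvalues nearest to $z$. Put $\eta'=2\max(|z-s_p|,|z-s_{p+1}|)$ and $z'=s_p+\imath\eta'$. Then $\eta'\ge s_{p+1}-s_p$ and $I\subset[s_p-\eta',s_p+\eta']$, so the hypothesis forces $y^*P_{z'}y>\frac12c_0\tr P_{z'}$. We have $|s_l-z|\le2|s_l-z'|$ for all $l$, and $|s_l-z'|\le4|s_l-z|$ for $l\ne p,p+1$. Hence $y^*P_zy\ge\frac{c_0}{128}(\tr P_z-2)$, and \eqref{minor} gives (a).

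\emph{Proof of (b).} Say that $I_p$ has level $K\in\{1,2,4,\dots\}$ if $K\le\tr P_{p,\eta_p}<2K$. Then $\rho^v(I_p)\le5K$. By monotonicity, the event $\cE$ of Lemma~\ref{ball} then occurs for $P=P_{p,\eta}$, where $\eta$ is the least height at which the trace is at least $K$. This $P$ depends only on $S_0$. We distinguish two cases.

Suppose first that $p\le10K$. We bound $\mu_v^+(I_p)$ by $\mu_v^+(\R)$, and claim that
\[
\E_y[\mu_v^+(\R);\cE]\lesssim e^{-cK}\E_y\mu_v^+(\R).
\]
If the problem is not tall, the mass is one and the claim is immediate. If it is tall, the mass is the increasing limit, as $\varepsilon\downarrow0$, of $\|Ay\|^2/(1+\|Ay\|^2)$ with $A=(S_0+\varepsilon)^{-1/2}$. By Lemma~\ref{ball}, the expectation of this ratio is at least $c\min(1,V)$, and its expectation over $\cE$ is $O(e^{-cK}\min(1,V))$. The claim follows. This case contributes at most $Cn\sum_KK^2e^{-cK}\lesssim n$.

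Suppose next that $p>10K$. If level $K$ is possible, then $s_p>0$, since otherwise the trace is always at least $p$. At height $s_p/2$ the trace is at least $p/5>2K$. So there is a point $z=s_p+\imath\eta$, depending only on $S_0$, with
\[
\tr P_z=2K,\qquad s_{p+1}-s_p\le\eta\le s_p/2 .
\]
Put $A=(S_0-z^2)^{-1}$ and $q(y)=1+y^*Ay$. By the Sherman--Morrison formula,
\[
M(y):=\int\frac{\eta^2s^2}{|s^2-z^2|^2}\,\mu_v(\dd s)=\eta^2\|(S-z^2)^{-1}y\|^2=\frac{\eta^2\|Ay\|^2}{|q(y)|^2}.
\]
When $I_p$ has level $K$, we have $\eta>\eta_p$. This has two consequences. First, $\mu_v(I_p)\lesssim M(y)$. Second, $y^*P_zy>c_0K$, so \eqref{ward} and \eqref{minor} give $M(y)\le2\eta^2r_v(z)\lesssim\eta^2$. For any vector $y'$ in the event of Lemma~\ref{ball}(a), we have $|q(y')|^2\lesssim|q(y)|^2+|Z|^2+\Lambda V$, where $Z=Z(y)$. Therefore
\[
M(y)\lesssim\frac{\eta^2}{|q(y')|^2}\big(\|Ay\|^2+|Z|^2+\Lambda V\big)\lesssim\frac{M(y')}V\big(\|Ay\|^2+|Z|^2+\Lambda V\big).
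\]
Apply Lemma~\ref{ball}(b) and then average over $y'$:
\begin{equation}\label{decouple}
\E_y[\mu_v(I_p);\ I_p\text{ has level }K]\lesssim\Lambda e^{-cK}\E_yM(y).
\end{equation}

It remains to sum $M$ over $v$, although $z$ depends on $v$. For every $y$ we have $0<s_p'$ and $|s_p'-s_p|\le\eta$. Thus $\eta^2\cN\rho^v(s_p'+\imath\eta)\le CK$, by \eqref{harnack} and \eqref{minor}. Let $\bar\eta\le\infty$ be the largest height with this property. The pair $(s_p',\bar\eta)$ is the same for all $v$ of one kind, and by monotonicity
\[
M(y)\lesssim\int_{s>0}\frac{\bar\eta^2}{(s-s_p')^2+\bar\eta^2}\,\mu_v(\dd s).
\]
The sum of these integrals over such $v$ is at most $CK$. At most $n$ values of $p$ have $s_p'>0$. By \eqref{decouple}, the second case contributes at most $Cn\Lambda\sum_KK^2e^{-cK}\lesssim n\Lambda$.
\end{proof}

For tall problems we also need a gap at zero. The argument is that of \cite{KM}.

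\begin{lemma}\label{gap}
There is $c_1>0$ such that, if $C_0$ is large enough and $m\ge C_0n$, then $\sigma_n(Y)>3c_1\sqrt m$ except with probability $O(e^{-cm})$.
\end{lemma}

\begin{proof}
The Paley--Zygmund argument in Lemma~\ref{ball}(a) needs no fourth moment. It gives $\Prob(|\re(Yu)_i|\ge c)\ge c$ for every unit vector $u$ and every $i$. As $u$ varies, these conditions on a row define unions of two half-spaces in $\R^{\beta n}$, a class of VC dimension $O(n)$. The rows are independent, so symmetrization and the bounded differences inequality show that, outside an event of probability $O(e^{-c'm})$, every $u$ satisfies the condition in at least $cm/2$ rows.
\end{proof}

\section{Perturbation of Spectral Functions at One Scale}\label{sec:local}

This section is deterministic. Fix $\alpha=(i,j,\theta)$ and write $B=B_\alpha=w_1w_2^*+w_2w_1^*$, with $w_1=\theta e_i$ and $w_2=e_j$. Put $H_t=H+tB$, $G_t=(H_t-z)^{-1}$ and
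\[
g_t(z)=\begin{bmatrix}w_2^*G_tw_1&w_2^*G_tw_2\\w_1^*G_tw_1&w_1^*G_tw_2\end{bmatrix},\qquad
g_0=\begin{bmatrix}d_1&b\\a&d_2\end{bmatrix}.
\]
Thus $a=G_{ii}$, $b=G_{jj}$, and $|d|:=|d_1|+|d_2|=|G_{ji}|+|G_{ij}|$. The resolvent identity reads
\begin{equation}\label{resolvent}
g_t-g_0=-tg_tg_0=-tg_0g_t .
\end{equation}
For smooth $f$ and a rational function $R$ with real poles, let $\Res(f,R)$ be the sum of the residues of $fR$, computed from the Taylor expansions of $f$. Then $J_\alpha(f,t)=\Res(f,\tr g_t^2)$.

Let $Q$ be an interval with center $x\ge0$ and half-length $\eta$. On the disk $\mathbb D=\{|z-x|\le4\eta\}$ put $\kappa=\eta/|\im z|$. With $\dd A$ denoting area measure, define
\[
\gamma^2=(|ab|+|d|^2)(z_Q),\qquad
\hat d=\eta^{-2}\int_{\mathbb D}|d|\,\kappa^{-2}\dd A,\qquad
\cR_\alpha(Q)=\eta^2\big(T\hat d\gamma^2+T^2\gamma^4\big).
\]
A \emph{rough piece} on $Q$ is a continuous, piecewise smooth function supported in $\overline Q$ with $|f'|\lesssim1$. A \emph{smooth piece} is in addition smooth, with $|f^{(k)}|\lesssim\eta^{1-k}$ for $k\le11$. For a smooth piece, the Helffer--Sj\"ostrand formula, with an almost analytic extension of order ten, gives
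\begin{equation}\label{hs}
|\Res(f,R)|\lesssim\int_{\mathbb D}|R|\,\kappa^{-10}\dd A
\end{equation}
whenever the poles of $R$ have order at most ten.

\begin{lemma}\label{local}
Suppose that $T\gamma\le1/4$ and $|t|\le T$.
\begin{enumerate}
\item[(a)] For a smooth piece, $|J_\alpha(f,t)-J_\alpha(f,0)|\lesssim\cR_\alpha(Q)$.
\item[(b)] For a rough piece,
\[
|J_\alpha(f,t)-J_\alpha(f,0)|+\|\mathbf 1_Q(H_t)e_i\|^2\|\mathbf 1_Q(H_t)e_j\|^2\lesssim\cR_\alpha(Q)+\mu_i(7Q)\mu_j(7Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $w_1$ and dividing $w_2$ by the same positive number leaves $B$, $ab$ and $d_1,d_2$ unchanged. So we may assume that $|a|=|b|$ at $z_Q$. Then \eqref{resolvent} gives $\|g_t(z_Q)\|\lesssim\gamma$. Taking imaginary parts, the spectral measures of $H_t$ at $w_1$ and $w_2$ integrate $\eta|\lambda-z_Q|^{-2}$ to $O(\gamma)$. Estimating $g_t(z)-g_t(z_Q)$ by \eqref{harnack}, we obtain
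\begin{equation}\label{growth}
\|g_t(z)\|\lesssim\gamma\kappa\qquad\text{on }\mathbb D .
\end{equation}

(a) By \eqref{resolvent} and \eqref{growth}, $\tr g_t^2-\tr g_0^2=-2t\tr g_0^3+O(T^2\gamma^4\kappa^6)$. Moreover $\tr g_0^3=d_1^3+d_2^3+3ab(d_1+d_2)$. Now apply \eqref{hs}.

(b) By one-sided mollification we may assume that $f$ is smooth and supported in $2Q$. Let $P_t=\mathbf 1_{5Q}(H_t)$. Split $G_t$ into its near part $G_t^{\rm n}=P_tG_t$ and its far part $(1-P_t)G_t$, and write $g_t=g_t^{\rm n}+g_t^{\rm f}$ accordingly. The bound on the spectral measures shows that
\[
p_k:=\sup_{|t|\le T}\|P_tw_k\|^2\lesssim\eta\gamma\quad(k=1,2),\qquad\|g_t^{\rm f}\|\lesssim\gamma\quad\text{on }\mathbb D .
\]

\emph{The near masses.} Put $P^+=\mathbf 1_{7Q}(H)$. An eigenvector $u$ of $H_t$ with eigenvalue $\lambda\in5Q$ satisfies $(1-P^+)u=-t(H-\lambda)^{-1}(1-P^+)Bu$. As above, $w_k^*(H-\lambda)^{-1}(1-P^+)w_l=O(\gamma)$. Hence
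\[
|w_k^*(1-P^+)u|\lesssim T\gamma\,(|w_1^*u|+|w_2^*u|).
\]
Summing squares over $u$ gives $p_k\lesssim\|P^+w_k\|^2+T^2\gamma^3\eta$. Both terms are $O(\eta\gamma)$, so $p=\sqrt{p_1p_2}$ satisfies
\begin{equation}\label{mass}
p^2\lesssim\mu_i(7Q)\mu_j(7Q)+\eta^2T^2\gamma^4 .
\end{equation}
This bounds the second term in (b).

\emph{The diagonal entries.} A function $h$ analytic on $\mathbb D$ satisfies
\[
\sup_{|z-x|\le3\eta}|h|\lesssim\eta^{-2}\int_{\mathbb D}|h|\,\kappa^{-2}\dd A .
\]
To see this, apply Cauchy's formula to $h(z)((z-x)^2-r^2)^2$ on the circle $|z-x|=r$, where $|(z-x)^2-r^2|=2r|\im z|$, and average over $r\in[3.5\eta,4\eta]$. Apply the inequality to a diagonal entry of $g_t^{\rm f}=g_0-tg_tg_0-g_t^{\rm n}$. On $|z-x|\le3\eta$, that entry is $O(\chi)$, where
\[
\chi=\hat d+T\gamma^2+p/\eta .
\]
Each entry of $g_t^{\rm n}$ is the Cauchy transform of a measure of total variation $O(\eta\gamma)$. For a diagonal entry, the variation is also at most $p\le\eta\chi$.

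\emph{The expansion.} By \eqref{resolvent},
\[
\tr g_t^2-\tr g_0^2=-t\sum_{s\in\{0,t\}}\tr(g_tg_0g_s).
\]
Split each of the three factors into near and far parts. The term with no near factor has no poles on the support of $f$.

Consider a term with one or two near factors. Every monomial in its trace contains a diagonal entry. Let $h$ be the product of the far entries in the monomial. Then $fh$ has supremum $O(\eta\sup|h|)$ and Lipschitz constant $O(\sup|h|)$, the suprema of $|h|$ being over $|z-x|\le3\eta$. Up to sign, the residue is the integral of $fh$ against one measure, or of its divided difference against two. These terms therefore contribute
\[
O(T\eta^2\chi\gamma^2)\lesssim\cR_\alpha(Q)+p^2 .
\]

For the term with three near factors, use $tG_t^{\rm n}BG_0^{\rm n}=P_tG_0^{\rm n}-G_t^{\rm n}P_0$ to write
\[
t\tr(g_t^{\rm n}g_0^{\rm n}g_s^{\rm n})=\tr(BP_tG_0^{\rm n}BG_s^{\rm n})-\tr(BG_t^{\rm n}P_0BG_s^{\rm n}).
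\]
Only first divided differences of $f$ occur in the residues on the right. Since $\|P_sBP_{s'}\|_F\le2p$ for $|s|,|s'|\le T$, Cauchy--Schwarz bounds these residues by $O(p^2)$. Together with \eqref{mass}, this proves (b).
\end{proof}

\section{Summing over Scales}\label{sec:sum}

\subsection{A packing bound}

Call an interval \emph{$\nu$-dense} if it is contained in an interval $I$ with $\cN\nu(z_I)\ge1$.

\begin{lemma}\label{packing}
For a finite measure $\nu$, the $\nu$-dense dyadic intervals satisfy $\sum|Q|^2\lesssim\nu(\R)$.
\end{lemma}

\begin{proof}
Dense intervals have bounded length, so it suffices to sum over the maximal ones, which are disjoint. Choose for each an interval $I$ as in the definition. Since $\cN\nu(z_I)\lesssim\sum_{\ell\ge0}\nu(2^\ell I)/|2^\ell I|^2$, some $\ell$ satisfies $\nu(2^\ell I)\gtrsim2^{-\ell/2}|2^\ell I|^2$.

Fix $\ell$. By Vitali's lemma, these intervals $2^\ell I$ have a disjoint subfamily $\{I'\}$ such that each lies in some $5I'$. The intervals $Q$ attached to $I'$ have total length at most $5|I'|$, and each has length at most $5\cdot2^{-\ell}|I'|$. They contribute $O(2^{-\ell}|I'|^2)=O(2^{-\ell/2}\nu(I'))$. Sum over $I'$ and $\ell$.
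\end{proof}

Put $\rho^+=\sum_i\mu_i^+$ and $N_Q=\cN\rho^+(z_Q)$. From now on, dense means $\rho^+$-dense. For dyadic $Q$,
\begin{equation}\label{sums}
\sum_{Q\text{ dense}}\eta_Q^2\lesssim n,\qquad
\sum_{Q:\,N_Q\le C}\eta_Q^2N_Q^{3/2}\lesssim n,\qquad
\sum_{Q\text{ in one generation}}\eta_Q^2N_Q\lesssim n .
\end{equation}
The first bound is Lemma~\ref{packing}. For the second, apply the lemma to $\rho^+/s$ to get $\sum_{N_Q\ge s}\eta_Q^2\lesssim n/s$, and sum over dyadic $s$. The third follows by summing the kernel.

\subsection{The decomposition}

Fix $Y$ and $f\in\cF$. In the tall case put $x_0=c_1\sqrt m$, and assume that $\sigma_n(Y)>3x_0$. By Lemma~\ref{gap}, the excluded event contributes $O(mne^{-cm})=O(n)$. We show that the sum in Theorem~\ref{stab} is $O(nT^2+\Xi)$. With Lemma~\ref{spread}(b), this proves the theorem. Note that $\rho\le\rho^+$ in both cases.

Let $C_1\ge24$ be a constant to be chosen. Call a dyadic interval $Q\subset[0,\infty)$
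\begin{itemize}
\item \emph{coarse} if $20Q$ is not dense and $|20Q|^2>C_1T^2$;
\item \emph{small} if $|20Q|^2\le C_1T^2$ and $\rho(20Q)\le C_1T^2$;
\item \emph{$\alpha$-exceptional} if $20Q$ is dense and lies in a member of $\cI_i\cup\cI_j$.
\end{itemize}
Start from a coarse root $[0,2^k)$ that contains the support of $f$ and the nonnegative spectrum of every $H+tB_\alpha$ with $|t|\le T$. For each $\alpha$, form a tree by bisecting until an interval is small or $\alpha$-exceptional. To keep the tree finite, stop also at a last generation, which will be taken arbitrarily deep. The coarse intervals in the root are interior nodes of every tree.

Fix a smooth probability density supported in $(0,1)$. Let $\vartheta_Q$ be the corresponding probability density on $Q$, multiplied by $\int_Qf'$. It vanishes for the root. Define $f_Q$, supported in $\overline Q$, by
\[
f_Q'=\vartheta_{Q'}+\vartheta_{Q''}-\vartheta_Q\quad\text{if $Q$ has children $Q',Q''$},\qquad
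f_Q'=f'\mathbf 1_Q-\vartheta_Q\quad\text{if $Q$ is a leaf}.
\]
Then $f=\sum_Qf_Q$. Interior nodes carry smooth pieces and leaves carry rough pieces. By the symmetry of the spectrum, $\Theta_\alpha(t)$ is at most twice the sum over leaves of the second term in Lemma~\ref{local}(b).

In the tall case we make one preliminary change. Since $T\le x_0$, no $H+tB_\alpha$ has spectrum in $(0,2x_0]$, and its kernel is orthogonal to every $e_j$. We may therefore cut $f$ off so that it vanishes on $[0,x_0]$, keeping $|f'|\lesssim1$ and leaving $J_\alpha$ unchanged. Intervals inside $[0,x_0]$ then contribute nothing, and we discard them. The others satisfy $|z_Q|\ge x_0/2$. Dense intervals have length at most $2\sqrt n$. So, with $C_0$ large and $T/\sqrt m$ small, every remaining non-coarse interval has $20Q\subset[x_0/2,\infty)$.

\subsection{Bounds at a node}

For $Q$ in the tree of $\alpha=(i,j,\theta)$ and $v\in\{i,j\}$, we claim that
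\begin{equation}\label{good}
D_v(z_Q)\gtrsim1+\cN\rho^v(z_Q),\qquad\eta_Q^2\big(1+\cN\rho^v(z_Q)\big)\gtrsim C_1T^2,
\end{equation}
with implied constants independent of $C_1$. Let $I$ be $20$ times the parent of $Q$, or $20Q$ if $Q$ is the root. By \eqref{harnack} it suffices to work at $z_I$. The parent is not small, so $\eta_I^2(1+\cN\rho^v(z_I))\ge C_1T^2/4\ge6$. If $I$ is dense, the parent is not exceptional, and Lemma~\ref{spread}(a) gives the first bound. If $I$ is not dense, then $\cN\rho^v(z_I)\lesssim1\le D_v(z_I)$; in the tall case the atom at zero adds only $m/|z_I|^2\lesssim1$. This proves \eqref{good}.

By \eqref{ward}, $\gamma^2\lesssim\sqrt{r_ir_j}\lesssim1/(C_1T^2)$. Fix $C_1$ so that $T\gamma\le1/4$. Lemma~\ref{local} then applies at every node.

In the rest of the proof, a sum over $\alpha$ at a given $Q$ runs over those $\alpha$ whose tree contains $Q$. By \eqref{ward} and \eqref{good},
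\begin{equation}\label{ab}
\sum_\alpha|ab|^2(z_Q)\lesssim\frac{\cN\rho^j}{1+\cN\rho^i}\cdot\frac{\cN\rho^i}{1+\cN\rho^j}\le\min(1,N_Q).
\end{equation}
Since $\sum_\alpha|d|^2\lesssim\sum_jr_j$, \eqref{harnack} gives
\begin{equation}\label{dsum}
\sum_\alpha|d|^2\lesssim\kappa^2N_Q\quad\text{on }\mathbb D,\qquad\sum_\alpha\hat d^{\,2}\lesssim N_Q .
\end{equation}
In particular, $\sum_\alpha\gamma^4\lesssim N_Q$ whenever $N_Q\lesssim1$. Three contributions remain to be bounded.

\subsection{The masses of the leaves}

We first show that
\begin{equation}\label{leaves}
\sum_\alpha\sum_{Q\text{ leaf}}\mu_i(7Q)\mu_j(7Q)\lesssim nT^2+\Xi .
\end{equation}
A leaf in the last generation contributes $O(\eta_Q^2\gamma^2)=O(\eta_Q^2)$. The total from these leaves tends to zero as that generation becomes deeper.

Being small, and being small or $\alpha$-exceptional, are properties of $20Q$ that pass to subintervals. Among the maximal dyadic intervals with such a property, the intervals $7Q$ have bounded overlap. Indeed, if $7Q$ meets $7Q'$ and $|Q'|\le|Q|/8$, then $20$ times the parent of $Q'$ lies in $20Q$, contradicting maximality.

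The small leaves of all the trees are maximal small intervals. They contribute at most $\beta\sum_Q\rho^+(7Q)\rho(7Q)\lesssim nT^2$. For fixed $\alpha$, the exceptional leaves attached to $I\in\cI_i$ contribute $O(\mu_i^+(I)\mu_j(I))$, and the sum of this over $j$ is $O(\mu_i^+(I)\rho^i(I))$. The same holds with $i$ and $j$ exchanged. This proves \eqref{leaves}.

\subsection{The intervals that are not coarse}

Next we show that
\begin{equation}\label{fine}
\sum_{Q\text{ not coarse}}\ \sum_\alpha\cR_\alpha(Q)\lesssim nT^2 .
\end{equation}
Let $Q_0$ be a maximal non-coarse interval. Its parent is coarse, so $N_{Q_0}\lesssim1$.

If $20Q_0$ is not dense, then $\rho(20Q_0)\le|20Q_0|^2\le C_1T^2$. So $Q_0$ is small, and $\sum_\alpha\cR_\alpha(Q_0)\lesssim T^2\eta_{Q_0}^2N_{Q_0}$. All such $Q_0$ lie in one generation, and \eqref{sums} applies.

Suppose that $20Q_0$ is dense, and let $Q$ lie $\ell$ generations below $Q_0$. By the resolvent identity, passing from a node $Q'$ to its parent changes $d_1$ and $d_2$ by at most
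\[
C\eta_{Q'}\sqrt{r_ir_j}\,(z_{Q'})\le C|ab|^{1/2}(z_{Q'}).
\]
Sum along the chain from $Q$ to $Q_0$ and use the triangle inequality in $\ell^4$. With \eqref{ab}, and \eqref{dsum} at $Q_0$, this gives $\sum_\alpha\gamma^4\lesssim(1+\ell)^4$ at $Q$. Hence
\[
\sum_\alpha\cR_\alpha(Q)\lesssim T^2(1+\ell)^4\eta_Q^2\big(1+\sqrt{N_Q}\,\big).
\]
Over the descendants at depth $\ell$ we have $\sum\eta_Q^2\le2^{-\ell}\eta_{Q_0}^2$. Summing the kernel gives $\sum\eta_Q^2N_Q\lesssim\eta_{Q_0}^2N_{Q_0}\lesssim\eta_{Q_0}^2$. By Cauchy--Schwarz, depth $\ell$ contributes $O(T^2(1+\ell)^42^{-\ell/2}\eta_{Q_0}^2)$. Summing over $\ell$, and over $Q_0$ by \eqref{sums}, proves \eqref{fine}.

\subsection{The coarse intervals}

Here $N_Q\lesssim1$ and $\eta_Q\gtrsim T$. For tall matrices the kernel of $H$ must be treated separately, since taking absolute values at every scale would lose a logarithm. Write $a=a^0+a^+$, where $a^0=-\mu_i(\{0\})/z$ in the tall case and $a^0=0$ otherwise. On $\mathbb D$,
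\begin{equation}\label{coarsehs}
\sum_i|a^+|^2+\sum_j|b|^2\lesssim\kappa^2N_Q,\qquad\sum_i|a^0|^2\lesssim\kappa^2 .
\end{equation}
One more order of expansion in \eqref{resolvent} gives
\[
\tr g_t^2-\tr g_0^2=-2t\tr g_0^3+3t^2\tr g_0^4+O(T^3\gamma^5\kappa^8),
\]
and $\tr g_0^4=2(ab)^2+O(|d|^4+|ab||d|^2)$. Thus
\begin{equation}\label{null}
\tr g_t^2-\tr g_0^2=-6t\,a^0b\,(d_1+d_2)+6t^2(a^0b)^2+R_{\alpha,t},
\end{equation}
where
\[
|R_{\alpha,t}|\lesssim T\big(|d|^3+|a^+b||d|\big)+T^2\big(|d|^4+|ab||d|^2+|a^+|(|a^+|+|a^0|)|b|^2\big)+T^3\gamma^5\kappa^8 .
\]
By Cauchy--Schwarz, \eqref{dsum}, \eqref{coarsehs} and $\gamma\lesssim1/\eta_Q$,
\[
\sum_\alpha\sup_{|t|\le T}|R_{\alpha,t}|\lesssim T^2\big(N_Q^{3/2}+N_QT/\eta_Q\big)\kappa^8 .
\]
By \eqref{hs} and the last two bounds in \eqref{sums}, these remainders contribute $O(nT^2)$ over all coarse $Q$.

The two explicit terms in \eqref{null} occur only in the tall case. For them we first add up the pieces. The function $f_{\rm c}=\sum_{Q\text{ coarse}}f_Q$ does not depend on $\alpha$. Its derivative telescopes to the sum of $\vartheta_Q$ over the maximal non-coarse intervals. So $|f_{\rm c}'|\lesssim1$, and $f_{\rm c}$ vanishes on $(-\infty,x_0/2]$. Consequently $\psi_k(\lambda)=f_{\rm c}(\lambda)/\lambda^k$ has Lipschitz constant $O(m^{-k/2})$ for $k=1,2$. This gives
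\[
|\Res(f_{\rm c},(a^0b)^2)|\le|\Res(\psi_2,b^2)|\lesssim1/m .
\]
Let $\Psi_j(\lambda)$ be the integral of $\psi_1[\cdot,\lambda]$ against the spectral measure of $H$ at $e_j$. Then $|\Psi_j|\lesssim m^{-1/2}$, and
\[
\sum_i\big|\Res\big(f_{\rm c},a^0b(d_1+d_2)\big)\big|\le2\sum_i|e_i^*\Psi_j(H)e_j|\le2\sqrt m\,\|\Psi_j(H)e_j\|\lesssim1 .
\]
So the explicit terms also contribute $O(nT^2)$. Together with Lemma~\ref{local}, \eqref{leaves} and \eqref{fine}, this bounds the sum in Theorem~\ref{stab} by $O(nT^2+\Xi)$, and completes its proof. \qed

\section{Discussion}\label{sec:disc}

The formula of \cite{CST} can be evaluated knowing only the variance of the noise. Theorems~\ref{main} and~\ref{lower} give the order of its worst-case bias for every i.i.d.\ law of finite variance and every shape of matrix.

Three questions remain. First, \eqref{bias} is a worst-case bound. When $m$ is comparable to $n$ and $X$ has bounded rank, a well-tuned estimator has risk of order $n\tau^2$, and one would want a bound that scales with the rank of the estimate. Second, we have not treated discontinuous rules such as rank truncation, for which discrete noise can make \eqref{div} infinite with positive probability. Third, the coordinates of our noise are independent and identically distributed. Unequal variances, as in count data, would call for a weighted divergence and for a new version of Lemma~\ref{spread}.

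\end{document}
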